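\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{graphicx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\freeprod}{\mathop{\raisebox{-0.4ex}{\scalebox{1.8}{$\ast$}}}\displaylimits}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[An elementary embedding of free-by-cyclic groups]{An elementary embedding of finitely generated free-by-cyclic groups in \{finitely generated free\}-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Linton's theorem that every finitely generated free-by-cyclic group $G$ is a retract of a \{finitely generated free\}-by-cyclic group which is hyperbolic relative to $G$. We obtain the structure of $G$ from the fact that $\Z[\tau^{\pm1}]$ is Noetherian, without folding graphs. We then build the larger group by adding to $G$ one generator and finitely many explicit relators, each a product of five commutators. No cube complexes or combination theorems are needed.
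\end{abstract}

\maketitle

\section{Introduction}

Feighn--Handel showed in \cite{FH99} that mapping tori of free group monomorphisms are coherent. Linton \cite{Li25} recently sharpened their method for automorphisms, and so described and embedded all finitely generated free-by-cyclic groups $\F\rtimes_\psi\Z$, where the free group $\F$ may have infinite rank. The aim of this article is to prove Linton's two main theorems by short arguments from classical combinatorial group theory.

The first theorem describes the automorphism $\psi$.

\begin{theorem}[Linton]
\label{thm:main1}
For an automorphism $\psi$ of a free group $\F$, the group $\F\rtimes_\psi\Z$ is finitely generated precisely when $\F$ has finitely generated subgroups $A$ and $C$ such that
\[
\F = A*\Big(\freeprod_{i\in\Z}\psi^i(C)\Big).
\]
\end{theorem}

As in \cite{Li25}, this comes from a splitting of $\F\rtimes_\psi\Z$ as an HNN-extension of a finitely generated free group along two free factors, Theorem~\ref{thm:split}. Linton finds the splitting by extending the Feighn--Handel folding procedure from pairs of graphs to triples of graphs. We use neither folding nor any result from \cite{FH99}. Instead, we observe that every finitely generated free factor of $\F$ determines an HNN-extension which is itself free-by-cyclic. When the free factor is large, an abelianisation argument shows that $\F\rtimes_\psi\Z$ lifts to this HNN-extension, and the lift inherits the required splitting. This also reproves the coherence of free-by-cyclic groups.

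The second theorem settles a conjecture of Chong--Wise \cite[Conjecture 1.2]{CW24}, who had treated the corresponding problem for monomorphisms. See also \cite[Question 7.4]{WY25}.

\begin{theorem}[Linton]
\label{thm:main2}
Let $\F$ be a free group, let $\psi\in\aut(\F)$ and suppose that $G=\F\rtimes_\psi\Z$ is finitely generated. There exist a free group $F$ of finite rank, an automorphism $\theta\in\aut(F)$ and a monomorphism $\iota\colon\F\to F$ with $\theta\circ\iota=\iota\circ\psi$, such that the resulting copy of $G$ in $H=F\rtimes_\theta\Z$ is a retract of $H$ and the pair $(H,\{G\})$ is relatively hyperbolic.
\end{theorem}

Our group $H$ can be written down at once. Let $t$ be the generator of $\Z$ and let $e_1,\dots,e_k$ be the basis of $C$ that our proof of Theorem~\ref{thm:main1} provides. Then
\[
H=\big\langle G,s \ \big|\ [y,s^{-1}][y,s^2][y,s^3][y,s^4][y,s^5]=1 \text{ for } y=t,e_1,\dots,e_k\big\rangle .
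\]
Killing $s$ gives the retraction. The relators satisfy $C'(1/6)$ over $G*\langle s\rangle$, which gives relative hyperbolicity. Tietze transformations exhibit $F$ and $\theta$.

Linton constructs $H$ by amalgamating $G$, along $\langle C,t\rangle$, with a hyperbolic \{finitely generated free\}-by-cyclic group that retracts onto $\langle C,t\rangle$. Our $H$ has the same shape, and we owe this plan to \cite{Li25}. There, however, the second group is found using theorems of Brinkmann \cite{Br00}, Hagen--Wise \cite{HW15}, Agol \cite{Ag13}, Arzhantseva \cite{Ar01} and Haglund--Wise \cite{HW08}, and relative hyperbolicity is deduced from theorems of Bowditch \cite{Bo12} and Dahmani \cite{Da03}. The explicit relators replace all of these with Greendlinger's lemma. Everything we quote is stated in Section~\ref{sec:prelim}, apart from Hilbert's basis theorem.

Several of our ingredients have a history. Approximating a group that maps onto $\Z$ by HNN-extensions is an idea of Bieri--Strebel \cite{BS78}. Baumslag \cite{Ba71} studied finitely generated free-by-cyclic groups through the module $\F^{\ab}$, and Jaikin-Zapirain--Linton \cite{JL25} approach coherence through homological finiteness. Adding small cancellation relators to complete a group to a mapping torus is in the spirit of \cite{CW24}. Finally, Lemma~\ref{lem:fibre} is an instance of Magnus rewriting; compare Brown's criterion \cite{Br87}.

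\section{Preliminaries}
\label{sec:prelim}

We write $[a,b]=a^{-1}b^{-1}ab$. In $\F\rtimes_\psi\Z$ the generator $t$ of $\Z$ acts by $t^{-1}ft=\psi(f)$.

\subsection{Subgroups of free groups}

Subgroups of free groups are free, free groups of finite rank are Hopfian, and every finite subset of a free group lies in a free factor of finite rank. We shall also need the following standard consequence of the Kurosh subgroup theorem. See \cite{LS77} for all of these facts.

\begin{lemma}
\label{lem:kurosh}
If $P$ is a free factor of a free group $F$ and $B\leqslant F$ is any subgroup, then $P\cap B$ is a free factor of $B$.
\end{lemma}

The next lemma is also well known.

\begin{lemma}
\label{lem:hopf}
Let $f\colon N\to F$ be a homomorphism of free groups. If the induced map $N^{\ab}\to F^{\ab}$ is injective, then so is $f$.
\end{lemma}

\begin{proof}
It suffices to show that $f$ is injective on each free factor $P\leqslant N$ of finite rank $n$. The map $\Z^n\cong P^{\ab}\to F^{\ab}$ is injective and factors through $f(P)^{\ab}$. Hence the free group $f(P)$, which is generated by $n$ elements, has rank exactly $n$. Since $P$ is Hopfian, $f$ is injective on $P$.
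\end{proof}

\subsection{HNN-extensions}

If $\phi\colon U\to V$ is an isomorphism between subgroups of a group $Q$, we write
\[
Q*_\phi=\langle Q,t\mid t^{-1}ut=\phi(u),\ u\in U\rangle .
\]
A word $q_0t^{\pm1}q_1\cdots t^{\pm1}q_n$ with $q_i\in Q$ is \emph{reduced} if it has no subword $t^{-1}ut$ with $u\in U$ or $tvt^{-1}$ with $v\in V$. The group $Q$ embeds in $Q*_\phi$, and Britton's lemma says that reduced words with $n\geqslant1$ represent non-trivial elements \cite[Section IV.2]{LS77}.

\begin{lemma}
\label{lem:britton}
Let $K\leqslant Q*_\phi$ be generated by $t$ and a subset of $Q$. Then $\phi$ restricts to an isomorphism $\phi'\colon K\cap U\to K\cap V$, and the natural map $(K\cap Q)*_{\phi'}\to K$ is an isomorphism.
\end{lemma}

\begin{proof}
The first claim holds because $t\in K$. The natural map is onto by hypothesis. A reduced word for $(K\cap Q)*_{\phi'}$ is also reduced for $Q*_\phi$, so the map is injective by Britton's lemma.
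\end{proof}

\subsection{Small cancellation and relative hyperbolicity}

Let $G$ be a group and let $\langle s\rangle$ be infinite cyclic. We follow the conventions of \cite[Section V.9]{LS77} for the free product $G*\langle s\rangle$. Each element $w$ has a normal form $a_1\cdots a_n$, whose \emph{syllables} $a_i$ are non-trivial elements taken alternately from the two factors. We put $|w|=n$. A product is \emph{reduced} if the normal forms of its terms concatenate to a normal form. A product $bc$ is \emph{semi-reduced} if the last syllable of $b$ and the first syllable of $c$ are not mutually inverse (they may merge).

Let $R$ be a set of elements of even length greater than $6$. Its \emph{symmetrisation} $R^*$ consists of the weakly cyclically reduced conjugates of elements of $R^{\pm1}$. Explicitly, these are the cyclic permutations $a_1a_2\cdots a_n$ of the normal forms of elements of $R^{\pm1}$, together with the elements $a'a_2\cdots a_na''$, where $a'$ and $a''$ are non-trivial elements of the factor containing $a_1$ and $a''a'=a_1$. An element $b$ is a \emph{piece} if two distinct elements of $R^*$ can be written as semi-reduced products $bc_1$ and $bc_2$. The set $R$ satisfies $C'(1/6)$ if $|b|<|r|/6$ whenever $b$ is a piece and $r=bc\in R^*$ is a semi-reduced product.

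The following is Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS77}.

\begin{theorem}
\label{thm:greendlinger}
If $R$ satisfies $C'(1/6)$ and $1\neq w\in\normal{R}$, then there are reduced products $w=uav$ and $r=ab$ with $r\in R^*$ and $|a|>|r|/2$.
\end{theorem}

Now suppose that $R$ is finite and that $G$ embeds in $H=(G*\langle s\rangle)/\normal{R}$. The pair $(H,\{G\})$ is \emph{relatively hyperbolic} if its relative Dehn function is linear \cite[Definition 1.6]{Os06}. That is, there is a constant $\lambda$ such that each word of length $n$ over the alphabet $G\cup\{s^{\pm1}\}$ that is trivial in $H$ is equal, in $G*\langle s\rangle$, to a product of at most $\lambda n$ conjugates of elements of $R^{\pm1}$. For finitely generated groups this agrees with Bowditch's definition \cite[Theorem 1.5]{Os06}. The next observation is essentially \cite[Section 1.1, Example (II)]{Os06}.

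\begin{corollary}
\label{cor:relhyp}
In this situation, if $R$ satisfies $C'(1/6)$, then $(H,\{G\})$ is relatively hyperbolic.
\end{corollary}

\begin{proof}
In the notation of Theorem~\ref{thm:greendlinger}, we have $w=(uru^{-1})(ub^{-1}v)$, and $|ub^{-1}v|<|w|$ since $|b|<|a|$. By induction, each $w\in\normal{R}$ is a product of at most $|w|$ conjugates of elements of $R^{\pm1}$. Any word over $G\cup\{s^{\pm1}\}$ representing $w$ has length at least $|w|$, so we may take $\lambda=1$.
\end{proof}

\section{Two families of free-by-cyclic groups}

In this section we recognise two kinds of presentations as those of free-by-cyclic groups. In both cases we write down an automorphism and eliminate generators from the presentation of its mapping torus.

\subsection{HNN-extensions along free factors}

Let $Q$ be a free group of finite rank and let $\phi\colon U\to V$ be an isomorphism between free factors of $Q$. With $k=\rk(Q)-\rk(U)$, choose free bases for complements of $U$ and $V$:
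\[
Q=U*\langle c_1,\dots,c_k\rangle=V*\langle d_1,\dots,d_k\rangle .
\]
In $Q*_\phi$, put
\[
e_j=d_j^{-1}\,t^{-1}c_jt\qquad\text{and}\qquad C=\langle e_1,\dots,e_k\rangle .
\]

\begin{lemma}
\label{lem:kernel}
The group $C$ is free on $e_1,\dots,e_k$, and the kernel of the homomorphism $Q*_\phi\to\Z$ that kills $Q$ and sends $t$ to $1$ is
\[
Q*\Big(\freeprod_{i\in\Z}t^{-i}Ct^i\Big).
\]
In particular, the kernel is free and has $Q$ as a free factor.
\end{lemma}

\begin{proof}
Let $E$ be the free group on symbols $e_{j,i}$, for $1\leqslant j\leqslant k$ and $i\in\Z$. Define an endomorphism $\gamma$ of $Q*E$ by
\[
\gamma|_U=\phi,\qquad \gamma(c_j)=d_je_{j,0},\qquad \gamma(e_{j,i})=e_{j,i+1}.
\]
It takes a basis to a basis, so it is an automorphism. The group $(Q*E)\rtimes_\gamma\Z$ is generated by $Q$, $E$ and $t$, subject to
\[
t^{-1}ut=\phi(u)\ \ (u\in U),\qquad t^{-1}c_jt=d_je_{j,0},\qquad t^{-1}e_{j,i}t=e_{j,i+1}.
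\]
The last two families of relations merely define $e_{j,i}$ to be $t^{-i}e_jt^i$. Eliminating these generators identifies $(Q*E)\rtimes_\gamma\Z$ with $Q*_\phi$, and the lemma follows.
\end{proof}

\subsection{A product of five commutators}

Let $I=\{-1,2,3,4,5\}$ and put
\[
r(y)=\prod_{n\in I}y^{-1}s^{-n}ys^n=[y,s^{-1}][y,s^2][y,s^3][y,s^4][y,s^5].
\]
Note that $r(y)$ becomes trivial when $s$ is killed. Since $[sy,s^n]=[y,s^n]$, we also have
\begin{equation}
\label{eq:invariance}
r(sy)=r(y).
\end{equation}

\begin{lemma}
\label{lem:fibre}
The group $\langle x_0,\dots,x_k,s\mid r(x_0),\dots,r(x_k)\rangle$ is a semidirect product $D\rtimes\langle s\rangle$, where $\langle s\rangle\cong\Z$ and $D$ is a free group of rank $6(k+1)$ that contains $x_0,\dots,x_k$.
\end{lemma}

\begin{proof}
Let $B$ be the free group on $y_{-1},y_0,\dots,y_4$ and let
\[
w=y_0^{-1}y_{-1}\,y_0^{-1}y_2\,y_0^{-1}y_3\,y_0^{-1}y_4\,y_0^{-1}.
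\]
Define $\beta\colon B\to B$ by $\beta(y_i)=y_{i+1}$ for $-1\leqslant i\leqslant3$ and $\beta(y_4)=w^{-1}$. As $y_{-1}$ occurs exactly once in $w$, this is an automorphism. In the presentation of $B\rtimes_\beta\langle s\rangle$, the relations $s^{-1}y_is=y_{i+1}$ merely define $y_i$ to be $s^{-i}y_0s^i$. After eliminating $y_i$ for $i\neq0$, the one remaining relator is $w\cdot s^{-5}y_0s^5=r(y_0)$.

Now let $D$ be the free product of $k+1$ copies of $B$, let $s$ act by $\beta$ on each copy, and let $x_j$ be the element $y_0$ of the $j$th copy. The same elimination in each copy gives the stated presentation of $D\rtimes\langle s\rangle$.
\end{proof}

\begin{lemma}
\label{lem:sc}
Let $G$ be a group and let $Y\subset G$ be a subset with $Y\cap Y^{-1}=\emptyset$. Then $R=\{r(y):y\in Y\}\subset G*\langle s\rangle$ satisfies $C'(1/6)$.
\end{lemma}

\begin{proof}
Each $r(y)$ has $20$ syllables. The pairs of cyclically consecutive syllables are as follows, with $n$ ranging over $I$:
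\[
\begin{array}{lllll}
\text{in } r(y)\colon & (y,s^{n}), & (y^{-1},s^{-n}), & (s^{-n},y), & (s^{n},y^{-1}),\\[2pt]
\text{in } r(y)^{-1}\colon & (y,s^{-n}), & (y^{-1},s^{n}), & (s^{n},y), & (s^{-n},y^{-1}).
\end{array}
\]
Since $I\cap(-I)=\emptyset$ and $Y\cap Y^{-1}=\emptyset$, no pair occurs twice as $n$ and $y$ vary. So the second and third syllables of an element of $R^*$ determine the cyclic permutation $a_1\cdots a_{20}$ that it comes from, and its first syllable then determines the element. If $|b|\geqslant4$, any two semi-reduced products $bc_1$ and $bc_2$ share their first three syllables. Hence every piece has length at most $3<20/6$.
\end{proof}

\section{Main theorems}

\subsection{Splittings of free-by-cyclic groups}

We now show that every finitely generated free-by-$\Z$ group is one of the groups in Lemma~\ref{lem:kernel}. This is the splitting obtained by folding in \cite[Theorem 4.1]{Li25}.

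\begin{theorem}
\label{thm:split}
If $G=\F\rtimes_\psi\Z$ is finitely generated, then there is a finitely generated free factor $A$ of $\F$ such that $\psi$ restricts to an isomorphism $\phi$ between two free factors of $A$ and the natural map $A*_\phi\to G$ is an isomorphism.
\end{theorem}

\begin{proof}
Choose a finite set $S\subset\F$ with $G=\langle S,t\rangle$.

\smallskip
\emph{Step 1: choosing an HNN-extension.}
Let $W$ be the free group on $S\times\Z$ and let $\tau\in\aut(W)$ be the shift $(x,i)\mapsto(x,i+1)$. The homomorphism
\[
\pi\colon W\to\F,\qquad \pi(x,i)=\psi^i(x),
\]
is onto and satisfies $\pi\circ\tau=\psi\circ\pi$. Thus the kernel $M$ of $W^{\ab}\to\F^{\ab}$ is the image of $\ker(\pi)$, and it is a submodule of the finitely generated $\Z[\tau^{\pm1}]$-module $W^{\ab}$. Since $\Z[\tau^{\pm1}]$ is Noetherian, $M$ is generated as a module by the classes of finitely many elements $w_1,\dots,w_m\in\ker(\pi)$.

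Choose $n\geqslant0$ so that these elements only involve letters $(x,i)$ with $|i|\leqslant n$. Let $Q$ be a finitely generated free factor of $\F$ containing $\psi^i(S)$ for all $|i|\leqslant n$, and put
\[
U=Q\cap\psi^{-1}(Q),\qquad V=\psi(U)=Q\cap\psi(Q),\qquad \Gamma=Q*_{\psi|_U}.
\]
Both $\psi^{-1}(Q)$ and $\psi(Q)$ are free factors of $\F$, so $U$ and $V$ are free factors of $Q$ by Lemma~\ref{lem:kurosh}. By Lemma~\ref{lem:kernel}, the kernel $\Gamma_0$ of $\Gamma\to\Z$ is free and has $Q$ as a free factor. Let $p\colon\Gamma\to G$ be the homomorphism that is the identity on $Q$ and sends $t$ to $t$.

\smallskip
\emph{Step 2: lifting $G$ to $\Gamma$.}
Define
\[
\tilde\pi\colon W\to\Gamma_0,\qquad \tilde\pi(x,i)=t^{-i}xt^i,
\]
and let $N$ be its image, a free group. We have $p\circ\tilde\pi=\pi$, and $\tilde\pi(\tau(w))=t^{-1}\tilde\pi(w)t$ for all $w\in W$.

If $x\in S$ and $-n\leqslant i<n$, then $\psi^i(x)\in U$. So the relations of $\Gamma$ give $\tilde\pi(x,i)=\psi^i(x)\in Q$ for all $|i|\leqslant n$. It follows that each $\tilde\pi(w_l)$ lies in $Q$, on which $p$ is injective, and hence that $\tilde\pi(w_l)=1$. Therefore $\tilde\pi$ kills all shifts of $w_1,\dots,w_m$. In the sequence of surjections
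\[
W^{\ab}\to N^{\ab}\to\F^{\ab},
\]
the first map thus kills the kernel $M$ of the composite, so the second map is injective. By Lemma~\ref{lem:hopf}, $p$ maps $N$ isomorphically onto $\F$. Consequently $p$ maps the subgroup $K=\langle S,t\rangle=N\rtimes\langle t\rangle$ of $\Gamma$ isomorphically onto $G$.

\smallskip
\emph{Step 3: splitting the lift.}
Let $A=K\cap Q=N\cap Q$ and let $\phi$ be the restriction of $\psi$ to $A\cap U$. Lemma~\ref{lem:britton} gives $G\cong K\cong A*_\phi$, with associated subgroups $A\cap U$ and $A\cap V$. These are free factors of $A$ by Lemma~\ref{lem:kurosh}. As $Q$ is a free factor of $\Gamma_0$, the same lemma shows that $A$ is a free factor of $N$. Applying $p$, we see that $A$ is a free factor of $\F$. Since $A\leqslant Q$, it is then a free factor of $Q$, and so is finitely generated.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

If $\F$ has such a decomposition, then $A$, $C$ and $t$ generate $\F\rtimes_\psi\Z$. Conversely, if $\F\rtimes_\psi\Z$ is finitely generated, write it as $A*_\phi$ using Theorem~\ref{thm:split}. The kernel of $A*_\phi\to\Z$ is $\F$, and Lemma~\ref{lem:kernel} gives the decomposition. \qed

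\begin{remark}
It matters that $C$ is generated by the elements $e_j=d_j^{-1}\psi(c_j)$ rather than by the $c_j$. For example, let $\F$ be free on $\{x_i\}_{i\in\Z}$ with $\psi(x_i)=x_{i+1}$, and take $Q=\langle x_{-1},x_0,x_1\rangle$, $U=\langle x_{-1},x_0\rangle$ and $c_1=x_1x_0^{-2}$. For each $l$, the elements $\psi^i(c_1)$ with $i\geqslant l$ generate a free factor of $\F$. The union of these free factors is not a free factor, since the quotient of $\F$ by its normal closure is $\Z[1/2]$. So the passage to such a union in \cite[Section 4.2]{Li25} requires a suitable choice of complement. Lemma~\ref{lem:kernel} avoids this step.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main2}}

By Theorem~\ref{thm:split}, we have $G=A*_\phi$, where $\phi\colon U\to V$ now denotes an isomorphism between free factors of $A$. With $c_j,d_j\in A$ and $e_j\in\F$ as in Lemma~\ref{lem:kernel}, the group $G$ is generated by $A$ and $e_1,\dots,e_k,t$, subject to
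\begin{equation}
\label{eq:relations}
t^{-1}ut=\phi(u)\quad(u\in U),\qquad t^{-1}c_jt=d_je_j\quad(1\leqslant j\leqslant k).
\end{equation}
Define
\[
H=(G*\langle s\rangle)/\normal{r(t),r(e_1),\dots,r(e_k)} .
\]

\smallskip
\emph{The retraction.} The homomorphism $G*\langle s\rangle\to G$ that kills $s$ and fixes $G$ pointwise kills every relator. So $G$ embeds in $H$ as a retract.

\smallskip
\emph{Relative hyperbolicity.} The elements $e_1,\dots,e_k$ freely generate a subgroup of $\F$, and $t$ has infinite order modulo $\F$. So $Y=\{t,e_1,\dots,e_k\}$ is disjoint from $Y^{-1}$. By Lemma~\ref{lem:sc} and Corollary~\ref{cor:relhyp}, the pair $(H,\{G\})$ is relatively hyperbolic.

\smallskip
\emph{The automorphism.} The group $H$ is obtained by imposing the relations \eqref{eq:relations} on $A*L$, where
\[
L=\langle t,e_1,\dots,e_k,s\mid r(t),r(e_1),\dots,r(e_k)\rangle .
\]
Replace the generator $t$ of $L$ with $e_0=s^{-1}t$. By \eqref{eq:invariance} we have $r(t)=r(e_0)$. Lemma~\ref{lem:fibre} then shows that $L=D\rtimes\langle s\rangle$, where $D$ is free of finite rank and contains $e_0,\dots,e_k$. As $t=se_0\in sD$, we may also write $L=D\rtimes_\alpha\langle t\rangle$ for some $\alpha\in\aut(D)$.

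Let $F=A*D$ and define $\theta\colon F\to F$ by
\[
\theta|_U=\phi,\qquad \theta(c_j)=d_je_j,\qquad \theta|_D=\alpha .
\]
Since $A=V*\langle d_1,\dots,d_k\rangle$ and $e_j\in D$, the map $\theta$ takes a basis to a basis and so is an automorphism. The relations of $D\rtimes_\alpha\langle t\rangle$, together with \eqref{eq:relations}, say exactly that $t^{-1}ft=\theta(f)$ for all $f\in F$. Hence $H=F\rtimes_\theta\Z$, with $\Z$ generated by $t$.

Finally, $\F$ is the normal closure of $A$ in $G$, so the inclusion of $G$ in $H$ restricts to a monomorphism $\iota\colon\F\to F$. Both $\psi$ and $\theta$ are conjugation by $t$, and so $\theta\circ\iota=\iota\circ\psi$. \qed

\end{document}
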